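\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ee}{{\bf e}}

\title{Fundamental groups of non-abelian quotients of Calabi--Yau hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berglund--H\"ubsch--Henningson duality and its non-abelian version deal with quotients of Calabi--Yau
hypersurfaces in weighted projective spaces by finite groups. We study the fundamental groups of such quotients for
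arbitrary weights and arbitrary finite symmetry groups, in every dimension at least two. A symmetry without fixed
points defines a partition of the integers into residue classes. We deduce that the quotient is simply connected
unless the degree is a power of a prime $p$, and that in this case a non-trivial fundamental group has exponent $p$.
For the semi-direct products used in the non-abelian duality, the fundamental group is trivial, $\ZZ_p$ or
$\ZZ_p\times\ZZ_p$, and its part coming from permutations is the same for dual pairs. For threefolds and arbitrary
finite symmetry groups, exactly six fundamental groups occur, all of them abelian.
\end{abstract}

\section{Introduction}\label{sect:intro}

The mirror construction of P.~Berglund, T.~H\"ubsch and M.~Henningson (\cite{BH1}, \cite{BH2}) starts from a
Calabi--Yau hypersurface in a weighted projective space and divides it by a group of diagonal symmetries. Following a
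proposal of A.~Takahashi, W.~Ebeling and S.~M.~Gusein-Zade \cite{EG} studied a version of it in which the group also
contains permutations of the variables. One reason to admit non-abelian groups is that they produce Calabi--Yau
varieties of new topological types. For the quintic threefold, the possible groups were classified by K.~Oguiso and
X.~Yu \cite{OY}, and the Hodge numbers and the fundamental groups of many quotients were computed in \cite{Yu}.

It is natural to ask which fundamental groups can be reached in this way. V.~Batyrev and M.~Kreuzer \cite{BK} went
through the list of four-dimensional reflexive polytopes and found 16 families of toric Calabi--Yau hypersurfaces
which are not simply connected. Their fundamental groups have order $2$, $3$ or $5$. Free quotients of complete
intersections can have non-abelian fundamental groups (\cite{Be}, \cite{Braun}). For a quotient by a group which does
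not act freely, one has to divide the group by the subgroup generated by all stabilizers. Groups obtained like this
can be far more complicated than those which act freely. For instance, the Sylow subgroups of a Frobenius complement
are cyclic or generalized quaternion, whereas those of a Frobenius--Wielandt complement are arbitrary \cite{Sc}. Thus a
classification of free actions does not answer the question.

In this paper we show that for Calabi--Yau hypersurfaces the answer is very rigid, however large the symmetry group
is. The main observation is that a symmetry without fixed points defines an exact covering system, that is a partition
of $\ZZ$ into residue classes (Section~\ref{sect:cover}). We obtain the following results.
\begin{enumerate}
\item[1)] A weight system admits a quotient which is not simply connected if and only if its degree and its weights
are powers of one prime $p$. The fundamental group then has exponent $p$. It is abelian in all dimensions up to $16$
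(Theorem~\ref{thm:general}).
\item[2)] For the groups considered in \cite{EG}, the fundamental group is trivial, $\ZZ_p$ or $\ZZ_p\times\ZZ_p$ in
every dimension (Theorem~\ref{thm:split}). It has a direct factor which is shared by dual pairs
(Corollary~\ref{cor:dual}).
\item[3)] For threefolds we list the possible fundamental groups for each weight system. Altogether they are the
trivial group, $\ZZ_2$, $\ZZ_2\times\ZZ_2$, $\ZZ_3$, $\ZZ_5$ and $\ZZ_5\times\ZZ_5$ (Theorem~\ref{thm:three}).
\end{enumerate}
The proofs use neither a classification of weight systems nor a classification of automorphism groups.

For arbitrary groups in higher dimensions the results fall short of a complete classification: we have not been able
to decide whether the order of the fundamental group is always at most $p^2$. The symmetry of Hodge numbers discussed
in \cite{EG} is not treated here.

\section{Calabi--Yau hypersurfaces and their symmetry groups}\label{sect:setting}

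Throughout the paper $n\ge 4$, the weights $w_1,\ldots,w_n$ are positive integers with greatest common divisor $1$, and
$f\in\CC[x_1,\ldots,x_n]$ is a non-zero quasihomogeneous polynomial with these weights whose degree is
\begin{equation}\label{eq:CY}
d=w_1+\ldots+w_n\,.
\end{equation}
The equation $f=0$ defines a hypersurface $X$ of dimension $n-2$ in the weighted projective space
$\PP(w_1,\ldots,w_n)$. We call $f$ {\em non-degenerate} if it has an isolated critical point at the origin. This will
be assumed only where it is stated. We write $\ee[\alpha]=\exp(2\pi i\alpha)$ and $\ZZ_m=\ZZ/m\ZZ$, and we denote the
group of $m$th roots of unity by $\mu_m$.

The space $\CC^n$ is the direct sum of its weight spaces, each spanned by the coordinate axes of one weight.

\begin{definition}
A {\em symmetry} of $f$ is a linear transformation of $\CC^n$ of finite order which preserves $f$ and each weight
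space. A {\em symmetry group} of $f$ is a finite group $\Gamma$ of symmetries containing the exponential grading
operator
$$
J=\diag\left(\ee[w_1/d],\ldots,\ee[w_n/d]\right).
$$
A symmetry is called {\em free} if it has no fixed points on $X$.
\end{definition}

The operator $J$ has order $d$, commutes with all symmetries and acts trivially on $X$. So $g$ is free if and only if
$gJ^k$ is free. Powers of a free symmetry need not be free.

\begin{remark}
Linearity is no restriction. If a finite group acts on $\CC[x_1,\ldots,x_n]$ by graded automorphisms, then a
homogeneous basis of an invariant graded complement to $\mathfrak{m}^2$ in $\mathfrak{m}=(x_1,\ldots,x_n)$ is a
coordinate system in which the action is linear. In mirror symmetry one takes $\Gamma\subset\SL(n,\CC)$, so that the
holomorphic volume form is preserved. Our upper bounds do not need this condition.
\end{remark}

For a symmetry group $\Gamma$, let $N\subset\Gamma$ be the subgroup generated by the elements which are not free. It is
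normal and contains $J$, and every element of $\Gamma\setminus N$ is free. We put
$$
\Pi:=\Gamma/N\,.
$$
The following statement is standard; compare \cite[Section~2]{Yu}.

\begin{proposition}\label{prop:armstrong}
One has $\pi_1(X/\Gamma)\cong\Pi$. If $f$ is non-degenerate, then $\Pi$ is also the fundamental group of every
resolution of singularities of $X/\Gamma$, in particular of a crepant one.
\end{proposition}

\begin{proof}
The link $K=f^{-1}(0)\cap S^{2n-1}$ is $(n-3)$-connected by \cite[Theorem~5.2]{Mi}, which does not require the critical
point to be isolated. Hence $K$ is simply connected, and so is its quotient $X=K/S^1$ by a connected compact group
\cite[Chapter~II, Section~6]{Bre}. By the theorem of M.~A.~Armstrong \cite{Ar}, the fundamental group of the quotient of
a simply connected, locally compact metric space by a discontinuous group is the quotient of this group by the subgroup
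generated by the elements with fixed points. This gives the first statement. If $f$ is non-degenerate, then $X/\Gamma$
has only quotient singularities, and resolving them does not change the fundamental group \cite[Theorem~7.8]{Ko}.
\end{proof}

\section{Free symmetries and exact covering systems}\label{sect:cover}

\begin{definition}
An {\em exact covering system} is a finite collection of residue classes $a_i+m_i\ZZ$ such that every integer lies in
exactly one of them.
\end{definition}

Let $g$ be a symmetry of $f$. After a linear change of coordinates inside the weight spaces, we may assume that
$g=\diag(\lambda_1,\ldots,\lambda_n)$. Put
$$
C_i(g):=\{k\in\ZZ:\ \lambda_i\,\ee[kw_i/d]=1\}\,.
$$
The fixed subspace of $gJ^k$ in $\CC^n$ is spanned by the basis vectors $e_i$ with $k\in C_i(g)$.

\begin{proposition}\label{prop:cover}
\mbox{}
\begin{enumerate}
\item[{\rm 1)}] Let $g$ be free. Then the numbers $m_i:=d/w_i$ are integers, one has $\lambda_i=\ee[-a_i/m_i]$ with
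integers $a_i$, and the sets $C_i(g)=a_i+m_i\ZZ$, $i=1,\ldots,n$, form an exact covering system.
\item[{\rm 2)}] Let $f$ be non-degenerate. If the fixed subspace of $gJ^k$ is one-dimensional for every $k\in\ZZ$,
then $g$ is free.
\end{enumerate}
\end{proposition}

\begin{proof}
1) The point $[e_i]$ of the weighted projective space is fixed by $g$, so $f(e_i)\ne0$. Thus $f$ contains a pure power
of $x_i$. Its exponent is $m_i=d/w_i$, and the invariance of $f$ gives $\lambda_i^{m_i}=1$. Hence
$\lambda_i=\ee[-a_i/m_i]$ and $C_i(g)=a_i+m_i\ZZ$.

Suppose that $k\in C_i(g)\cap C_j(g)$ with $i\ne j$. Then $gJ^k$ is the identity on the plane spanned by $e_i$ and
$e_j$. The polynomial $f$ has a non-trivial zero on this plane, and this zero gives a fixed point of $g$ on $X$. So the
classes are pairwise disjoint. By (\ref{eq:CY}) their densities $1/m_i$ add up to $1$. Therefore they cover $\ZZ$.

2) Let $I$ be the set of indices $i$ with $C_i(g)\ne\emptyset$. For $i\in I$, the line $\CC e_i$ is the fixed subspace
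of a symmetry $gJ^k$. The differential of $f$ at $e_i$ is non-zero and invariant under this symmetry. Hence it vanishes
on all $e_j$ with $j\ne i$ and does not vanish on $e_i$. It follows that $f(e_i)\ne0$. As above, $w_i$ divides $d$,
$\lambda_i^{m_i}=1$, and $C_i(g)$ has density $w_i/d$. The sets $C_i(g)$, $i\in I$, cover $\ZZ$, so (\ref{eq:CY}) shows
that $I$ contains all the indices.

Suppose that $g$ fixes a point $[x]\in X$. Then there is $t\in\CC^*$ such that $\lambda_it^{w_i}=1$ whenever
$x_i\ne0$. Raising one of these equations to the power $m_i$, we get $t^d=1$. So $x$ is fixed by some $gJ^k$ and lies
on a coordinate axis. This contradicts $f(e_i)\ne0$.
\end{proof}

The determinant of a free symmetry depends only on the parity of $n$. This is a reformulation of a classical identity
for exact covering systems (see, e.~g., \cite{Fr}).

\begin{proposition}\label{prop:det}
A free symmetry has determinant $(-1)^{n-1}$. In particular, if $n$ is even and $\Gamma\subset\SL(n,\CC)$, then
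$X/\Gamma$ is simply connected.
\end{proposition}

\begin{proof}
Choose $0\le a_i<m_i$ and add up the numbers $0,1,\ldots,d-1$ class by class:
$$
\frac{d(d-1)}{2}=\sum_{i=1}^n\sum_{j=0}^{w_i-1}(a_i+jm_i)=\sum_{i=1}^n\left(w_ia_i+\frac{d(w_i-1)}{2}\right).
$$
Dividing by $d$ and using (\ref{eq:CY}), we obtain $\sum_i a_i/m_i=(n-1)/2$.
\end{proof}

\begin{example}\label{ex:sextic}
The classes $1$, $2$, $4$, $5$ modulo $6$ and $0$ modulo $3$ form an exact covering system. It defines a free symmetry
$g$ of order $6$ of the polynomial $x_1^6+x_2^6+x_3^6+x_4^6+x_5^3$. Both $g^2$ and $g^3$ have fixed points on $X$, and
they generate $\langle g\rangle$. So the quotient of this threefold by $\langle J,g\rangle$ is simply connected.
\end{example}

The example shows that the existence of a free symmetry is not enough for a non-trivial fundamental group. One needs a
free symmetry whose order is a prime power.

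\begin{proposition}\label{prop:p}
Let $g$ be a free symmetry whose order is a power of a prime $p$. Then $d$ and all the weights $w_i$ are powers of $p$,
and $g^p$ is not free.
\end{proposition}

\begin{proof}
We use the notation of Proposition~\ref{prop:cover}. Write $d=p^ad'$ with $d'$ prime to $p$, and let $m_i'$ be the
largest divisor of $m_i$ prime to $p$. It divides $d'$. Since the order of $\lambda_i$ is a power of $p$, the number
$m_i'$ also divides $a_i$. So all elements of $C_i(g)$ are divisible by $m_i'$.

Let $k\equiv1\pmod{d'}$. The class $C_i(g)$ containing $k$ must then have $m_i'=1$, that is, its modulus divides
$p^a$. The integers $k$ of this kind represent all the residues modulo $p^a$. Hence the classes whose moduli divide
$p^a$ already cover $\ZZ$, and there are no other classes. The weights $w_i=d/m_i$ have no common divisor, so $d$ is
the least common multiple of the $m_i$. Thus $d$ and the $w_i$ are powers of $p$.

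Every $m_i$ is greater than $1$ and therefore divisible by $p$. All the classes $C_i(g^p)=pa_i+m_i\ZZ$ lie in $p\ZZ$.
They do not cover $\ZZ$, so $g^p$ is not free.
\end{proof}

\section{The fundamental group for an arbitrary symmetry group}\label{sect:general}

\begin{theorem}\label{thm:general}
Let $\Gamma$ be a symmetry group of $f$ such that $\Pi=\pi_1(X/\Gamma)$ is non-trivial. Then there is a prime $p$ with
the following properties.
\begin{enumerate}
\item[{\rm 1)}] The degree $d$ and all the weights are powers of $p$, and $\Pi$ is a group of exponent $p$.
\item[{\rm 2)}] One has $|\Pi|\le pn$. If $n<p^2$, then $|\Pi|\le p^2$.
\item[{\rm 3)}] If $\dim X\le16$, then $\Pi$ is abelian.
\end{enumerate}
Conversely, suppose that $d$ and all the weights are powers of a prime $p$. Then the polynomial
$\sum_ix_i^{d/w_i}$ has a diagonal symmetry group with $\Pi\cong\ZZ_p$, and for odd $n$ this group lies in
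$\SL(n,\CC)$.
\end{theorem}

We first prove Part~1) and the converse. The other two parts need three lemmas.

\begin{proof}[Proof of Part~{\rm 1)} and of the converse]
Let $p$ be a prime dividing $|\Pi|$. A Sylow $p$-subgroup $P$ of $\Gamma$ maps onto a Sylow $p$-subgroup of $\Pi$. So
$P$ contains an element outside $N$, and this element is free. By Proposition~\ref{prop:p}, the degree and the weights
are powers of $p$. In particular $d$ determines $p$, so $\Pi$ is a $p$-group and $P$ maps onto $\Pi$. For
$g\in P\setminus N$, the same proposition gives $g^p\in N$. Hence $\Pi$ has exponent $p$.

For the converse, number the variables so that $m_1\le\ldots\le m_n$, where $m_i=d/w_i$. We choose pairwise disjoint
classes $a_i+m_i\ZZ$ one after the other. At the $i$th step, the classes already chosen form a union of classes modulo
$m_i$ of density less than $1$, so the choice is possible. The result is an exact covering system. Put
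$$
g=\diag\left(\ee[-a_1/m_1],\ldots,\ee[-a_n/m_n]\right),\qquad \Gamma=\langle J,g\rangle\,.
$$
If $j$ is prime to $p$, then multiplication by $j$ permutes the residues modulo $d$. So the classes $ja_i+m_i\ZZ$ again
form an exact covering system, and $g^j$ is free by Proposition~\ref{prop:cover}. If $p$ divides $j$, then these classes
lie in $p\ZZ$, and $g^j$ is not free. Thus $N=\langle J,g^p\rangle$, and this subgroup has index $p$. The statement
about determinants follows from (\ref{eq:CY}) and Proposition~\ref{prop:det}.
\end{proof}

For the Fermat hypersurface of degree $9$ in $\PP^8$, the cyclic action used in this proof appears in
\cite[Example~2.14]{BPS}.

For the rest of the section we assume that $\Pi$ is non-trivial. We keep the notation $p$ and $P$, and we put
$N_P=N\cap P$, so that $\Pi=P/N_P$. A line through the origin of $\CC^n$ will be called {\em homogeneous} if it lies in
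a weight space.

\begin{lemma}\label{lem:lines}
If a subgroup $H\subset\Gamma$ preserves each of two different homogeneous lines, then its image in $\Pi$ has order at
most $p$.
\end{lemma}

\begin{proof}
We may assume that $H$ is not contained in $N$, so that it contains a free element. Then $f$ does not vanish
identically on either of the two lines $L_1$ and $L_2$. Let $d/m_j$ be the weight of $L_j$. The restriction of $f$ to
$L_j$ is a non-zero monomial of degree $m_j$. Therefore $h\in H$ acts on $L_j$ by multiplication by
$\ee[-a_j(h)/m_j]$, where $a_j:H\to\ZZ_{m_j}$ is a homomorphism. Both $m_1$ and $m_2$ are powers of $p$, and we may
assume that $m_1$ divides $m_2$. Consider the homomorphism
$$
\delta:H\to\ZZ_{m_1}\,,\qquad \delta(h)=a_1(h)-a_2(h)\bmod m_1\,.
$$
If $\delta(h)=0$ and $k\equiv a_2(h)\pmod{m_2}$, then $hJ^k$ is the identity on the plane $L_1\oplus L_2$, so $h$ is not
free. Thus $\ker\delta\subset N$. The image of $H$ in $\Pi$ is therefore cyclic, and $\Pi$ has exponent $p$.
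\end{proof}

Every irreducible complex representation of a finite $p$-group is induced from a one-dimensional representation of a
subgroup \cite[Section~8.5]{Se}. Applying this to the weight spaces, we get a decomposition of $\CC^n$ into a direct
sum of $n$ homogeneous lines which are permuted by $P$. Let $\mathcal{L}$ be the set of these lines. The number of
elements of a $P$-orbit in $\mathcal{L}$ is a power of $p$, and the lines of one orbit lie in one weight space.

\begin{lemma}\label{lem:orbits}
If $P$ has two fixed points in $\mathcal{L}$, then $|\Pi|=p$. If $P$ has an orbit in $\mathcal{L}$ with $p^b$ elements,
$b\ge1$, then $|\Pi|\le p^{b+1}$.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem:lines} for $H=P$. For the second one, let $H\subset P$ be the stabilizer of a line
of the orbit. The number of fixed points of the $p$-group $H$ on the orbit is divisible by $p$, so $H$ preserves a
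second line. The image of $H$ in $\Pi$ has order at most $p$ and index at most $p^b$.
\end{proof}

In one situation this bound can be improved.

\begin{lemma}\label{lem:square}
Let $U\subset\CC^n$ be a $P$-invariant subspace of dimension $p^2$. Suppose that the eigenvalues of every
$g\in P\setminus N_P$ on $U$ form a coset of $\mu_{p^2}$. Then $|\Pi|\le p^2$.
\end{lemma}

\begin{proof}
Assume that $|\Pi|\ge p^3$. Let $E\subset{\rm End}\,U$ be the subalgebra spanned by $N_P$. Choose a $P$-invariant
Hermitian product on $U$ and equip ${\rm End}\,U$ with the Hermitian product ${\rm tr}(A^*B)$. Every element of
$P\setminus N_P$ has trace $0$ on $U$. So the subspaces $gE$ corresponding to different cosets of $N_P$ are mutually
orthogonal. They all have the same dimension, whence $|\Pi|\cdot\dim E\le p^4$ and $\dim E\le p$.

Let $g\in P\setminus N_P$. The operator $g^p$ lies in $E$ and has $p$ different eigenvalues on $U$, each of
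multiplicity $p$. Hence $E=\CC[g^p]$. It follows that the decomposition
$$
U=U_1\oplus\ldots\oplus U_p
$$
into the eigenspaces of $g^p$ is determined by $E$ and does not depend on $g$. The group $P$ normalizes $E$ and
therefore permutes the $p$ summands. The kernel $C$ of this permutation action contains $N_P$ and has index at most $p$
in $P$. So $|C/N_P|\ge p^2$.

Consider the character
$$
\delta:C\to\CC^*\,,\qquad\delta(h)=\det(h|_{U_1})/\det(h|_{U_2})\,.
$$
Let $h\in C\setminus N_P$. Then $h^p$ acts on $U_1$ and $U_2$ by different scalars $c_1$ and $c_2$. The eigenvalues of
$h$ on $U_j$ are pairwise different, so they are all the $p$th roots of $c_j$. Thus $\det(h|_{U_j})=(-1)^{p-1}c_j$ and
$\delta(h)\ne1$. This shows that $\ker\delta\subset N_P$. So $C/N_P$ is a cyclic subgroup of $\Pi$ of order at least
$p^2$, which is impossible in a group of exponent $p$.
\end{proof}

\begin{proof}[Proof of Parts~{\rm 2)} and~{\rm 3)} of Theorem~\ref{thm:general}]
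Either $P$ fixes all the lines of $\mathcal{L}$, or it has an orbit with $p^b$ elements, where $1<p^b\le n$. So Part~2)
follows from Lemma~\ref{lem:orbits}.

Now let $n\le18$ and suppose that $\Pi$ is not abelian. Groups of exponent $2$ and groups of order $p$ or $p^2$ are
abelian, so $p$ is odd and $|\Pi|\ge p^3$. By Lemma~\ref{lem:orbits}, the set $\mathcal{L}$ consists of at most one
fixed point and of orbits with at least $p^2$ elements. Hence $p=3$ and $n\in\{9,10,18\}$. The odd number $d$ is a sum
of $n$ odd weights, so $n=9$. Then $\mathcal{L}$ is a single orbit, all the weights are equal to $1$, and $d=9$. By
Proposition~\ref{prop:cover}, the eigenvalues of a free symmetry are exactly the elements of $\mu_9$.
Lemma~\ref{lem:square} for $U=\CC^9$ gives a contradiction.
\end{proof}

\section{Berglund--H\"ubsch--Henningson--Takahashi pairs}\label{sect:BHHT}

We now turn to symmetry groups of the form $\Gamma=G\rtimes S$. Here $S\subset S_n$ is a group of permutations of the
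variables which are symmetries of $f$, and $G$ is an $S$-invariant group of diagonal symmetries containing $J$. Let
$\Pi_G$ and $\Pi_S$ be the images of $G$ and $S$ in $\Pi$.

\begin{definition}
A subgroup $S\subset S_n$ satisfies the {\em cycle condition} if $n$ is a power of a prime $p$ and $S$ has a normal
subgroup $S_0$ of index $p$ such that every element of $S\setminus S_0$ is an $n$-cycle.
\end{definition}

\begin{theorem}\label{thm:split}
Let $\Gamma=G\rtimes S$.
\begin{enumerate}
\item[{\rm 1)}] The group $\pi_1(X/\Gamma)$ is trivial or isomorphic to $\ZZ_p$ or to $\ZZ_p\times\ZZ_p$ for a prime
$p$. In the last case all the weights are equal to $1$.
\item[{\rm 2)}] Let $f$ be non-degenerate and $\Gamma\subset\SL(n,\CC)$. Then $\pi_1(X/\Gamma)=\Pi_G\times\Pi_S$. One
has $\Pi_S\cong\ZZ_p$ if $S$ satisfies the cycle condition, and $\Pi_S$ is trivial otherwise.
\end{enumerate}
\end{theorem}

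\begin{proof}
1) Let $\Pi$ be non-trivial and let $p$ be the prime from Theorem~\ref{thm:general}. We have $\Pi=\Pi_G\Pi_S$. The group
$G$ preserves the coordinate axes, so $|\Pi_G|\le p$ by Lemma~\ref{lem:lines}.

Suppose that $\Pi_S$ is non-trivial. The dimension of the fixed subspace of a permutation is the number of its cycles.
So, by Proposition~\ref{prop:cover}, every element of $S\setminus N$ is an $n$-cycle. In particular all the weights are
equal to $1$, and $n=d$ is a power of $p$. A Sylow $p$-subgroup $T$ of $S$ maps onto $\Pi_S$. Hence it contains an
$n$-cycle and is transitive. Let $T_1\subset T$ be a subgroup of index $p$ containing the stabilizer of a point. It is
intransitive, so it contains no $n$-cycles and lies in $N$. Therefore $|\Pi_S|=p$. We also see that $S$ satisfies the
cycle condition, with $S_0=S\cap N$.

In all cases $|\Pi|\le p^2$. Since $\Pi$ has exponent $p$, the statement follows.

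2) If $S$ does not satisfy the cycle condition, then we have just seen that $\Pi_S$ is trivial. Suppose that it does.
Then the weights are equal to $1$ and $d=n$. An $n$-cycle has determinant $1$, so $n$ is odd. Let
$g=\diag(\lambda_1,\ldots,\lambda_n)\,\sigma$ be an element of $\Gamma$ with $\sigma\in S\setminus S_0$. Its
characteristic polynomial is $t^n-\lambda_1\cdots\lambda_n$, which equals $t^n-1$ because $G\subset\SL(n,\CC)$. By
Proposition~\ref{prop:cover}, $g$ is free. Hence $N\subset G\rtimes S_0$, and we get a surjection $\Pi\to S/S_0$. It is
trivial on $\Pi_G$. Its restriction to $\Pi_S$ is surjective, and it is bijective since $|\Pi_S|\le p$. As $\Pi$ is
abelian, $\Pi=\Pi_G\times\Pi_S$.
\end{proof}

Let us recall the duality from \cite{EG}. A non-degenerate polynomial is called invertible if it has the form
$f=\sum_{i=1}^n\prod_{j=1}^nx_j^{E_{ij}}$ with $\det E\ne0$. Transposing the matrix $E$ gives the polynomial
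$\widetilde f$, which we assume to be non-degenerate as well. The group of all diagonal symmetries of $\widetilde f$ is
identified with the character group of that of $f$, and $\widetilde G$ denotes the annihilator of $G$. The pair
$(\widetilde f,\widetilde G\rtimes S)$ is the {\em Berglund--H\"ubsch--Henningson--Takahashi} (BHHT) {\em dual} of
$(f,G\rtimes S)$.

The sum $\sum_iw_i/d$ equals the sum of all entries of $E^{-1}$, so $\widetilde f$ also satisfies (\ref{eq:CY}). It is
well known that passing from $G$ to $\widetilde G$ interchanges the conditions ``contains the exponential grading
operator'' and ``lies in $\SL(n,\CC)$'' (see \cite{BH2}, \cite{Kr}). So Theorem~\ref{thm:split} applies to both pairs.
Let $\widetilde X$ be the hypersurface $\widetilde f=0$.

\begin{corollary}\label{cor:dual}
Let $f$ be invertible, $J\in G$ and $G\rtimes S\subset\SL(n,\CC)$. Then the images of $S$ in
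$\pi_1(X/(G\rtimes S))$ and in $\pi_1(\widetilde X/(\widetilde G\rtimes S))$ are isomorphic direct factors of these
groups. If $S$ satisfies the cycle condition, then neither quotient is simply connected.
\end{corollary}

\begin{example}\label{ex:heisenberg}
Let $n=p^a\ge5$ be odd and let $f=x_1^n+\ldots+x_n^n$. Put
$$
\tau=\diag\left(1,\ee[1/n],\ldots,\ee[(n-1)/n]\right),\qquad \sigma=(12\ldots n)\,,
$$
and take $G=\langle J,\tau\rangle$, $S=\langle\sigma\rangle$. Then $G\rtimes S\subset\SL(n,\CC)$. The commutator of
$\tau$ and $\sigma$ is $J^{\pm1}$, and $(G\rtimes S)/\langle J\rangle\cong\ZZ_n\times\ZZ_n$. Since $n$ is odd, every
element $g=\tau^r\sigma^s$ satisfies $g^n=1$. Every non-scalar element of the group is conjugate to a non-trivial scalar
multiple of itself and so has trace $0$.

If $r$ and $s$ are not both divisible by $p$, then $g,\ldots,g^{n-1}$ have trace $0$. So the eigenvalues of $g$ are the
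elements of $\mu_n$, and $g$ is free. If both are divisible by $p$, then $g^{n/p}$ is scalar, $g$ has a multiple
eigenvalue and is not free. Therefore $\Pi\cong\ZZ_p\times\ZZ_p$. By Corollary~\ref{cor:dual}, the dual quotient is not
simply connected either.

For $n=5$ these are the dual threefolds with the Hodge numbers $(1,5)$ and $(5,1)$ in \cite[Table~1]{EG}. The
fundamental group of the second one is $\ZZ_5$, as computed in \cite{Yu}.
\end{example}

\section{Calabi--Yau threefolds}\label{sect:three}

In dimension three the results of Section~\ref{sect:general} give a complete answer for all symmetry groups.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
\hline
weights & $d$ & non-trivial fundamental groups\\
\hline\hline
$(1,1,1,1,1)$ & $5$ & $\ZZ_5$, \ $\ZZ_5\times\ZZ_5$\\
\hline
$(1,1,1,3,3)$ & $9$ & $\ZZ_3$\\
\hline
$(1,1,2,2,2)$ & $8$ & $\ZZ_2$, \ $\ZZ_2\times\ZZ_2$\\
\hline
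$(1,1,1,1,4)$ & $8$ & $\ZZ_2$, \ $\ZZ_2\times\ZZ_2$\\
\hline
$(1,1,2,4,8)$ & $16$ & $\ZZ_2$\\
\hline
\end{tabular}
\caption{Fundamental groups of quotients of threefolds}\label{tab:three}
\end{table}

\begin{theorem}\label{thm:three}
Let $n=5$ and let $\Gamma$ be any symmetry group of $f$. If $X/\Gamma$ is not simply connected, then the weights (up to
order) and the group $\pi_1(X/\Gamma)$ appear in one row of Table~\ref{tab:three}. Every entry of the table is realized
by the polynomial $\sum_ix_i^{d/w_i}$ and a group $\Gamma\subset\SL(5,\CC)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general}, the degree and the weights are powers of a prime $p$. Reducing (\ref{eq:CY}) modulo $p-1$
shows that $p-1$ divides $4$, so $p\in\{2,3,5\}$. Reducing it modulo $p$ shows that the number of weights equal to $1$
is a positive multiple of $p$. For $p=5$ this gives the first row. For $p=3$ exactly three weights are equal to $1$, and
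$1+w_4/3+w_5/3$ is a power of $3$; this gives the second row. For $p=2$ either four weights are equal to $1$ and
$4+w_5$ is a power of $2$, or two weights are equal to $1$ and $1+(w_3+w_4+w_5)/2$ is a power of $2$. This gives the
last three rows.

Next we bound the order of $\Pi$, using Lemma~\ref{lem:orbits}.
\begin{itemize}
\item For $(1,1,1,1,1)$ the orbits in $\mathcal{L}$ have at most five elements, so $|\Pi|\le25$.
\item For $(1,1,1,3,3)$ the $3$-group $P$ fixes both lines of weight $3$, so $|\Pi|=3$.
\item For $(1,1,2,4,8)$ it fixes the lines of weights $4$ and $8$, so $|\Pi|=2$.
\item For $(1,1,2,2,2)$ the two lines of weight $1$ are fixed or form an orbit, so $|\Pi|\le4$.
\end{itemize}
For $(1,1,1,1,4)$ the covering system of a free symmetry consists of one class modulo $2$ and of four classes modulo
$8$, which fill up the other class modulo $2$. So its eigenvalues on the space $U$ of weight $1$ form a coset of
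$\mu_4$. Lemma~\ref{lem:square} gives $|\Pi|\le4$. Since $\Pi$ has exponent $p$, only the groups in the table are
possible.

The cyclic groups are realized by Theorem~\ref{thm:general}, and $\ZZ_5\times\ZZ_5$ by Example~\ref{ex:heisenberg}. It
remains to realize $\ZZ_2\times\ZZ_2$ in two cases.

Case 1. Let $f=x_1^8+x_2^8+x_3^4+x_4^4+x_5^4$. The matrices
$$
\begin{pmatrix} i&0\\ 0&-i\end{pmatrix},\qquad\begin{pmatrix}0&1\\ -1&0\end{pmatrix}
$$
generate the quaternion group $Q_8$. Let it act simultaneously on $(x_1,x_2)$ and on $(x_3,x_4)$, and trivially on
$x_5$. Put $\Gamma=\langle J,Q_8\rangle\subset\SL(5,\CC)$. An element of order $4$ of $Q_8$ has the eigenvalues
$(i,-i,i,-i,1)$. Its classes are $6$ and $2$ modulo $8$, and $3$, $1$ and $0$ modulo $4$. They form an exact covering
system, so the element is free. The two central elements of $Q_8$ are not free. Thus the elements of $\Gamma$ which are
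not free form the subgroup generated by $J$ and the centre of $Q_8$, and $\Pi\cong\ZZ_2\times\ZZ_2$.

Case 2. Let $f=x_1^8+x_2^8+x_3^8+x_4^8+x_5^2$ and $\Gamma=\langle J,\alpha,\beta\rangle$, where
$$
\alpha=\diag(1,i,-1,-i,-1)\,,\qquad\beta(x_1,\ldots,x_5)=(x_4,x_1,x_2,x_3,-x_5)\,.
$$
Both $\alpha$ and $\beta$ have determinant $-1$ on $U$, so $\Gamma\subset\SL(5,\CC)$. Their commutator is $J^{\pm2}$,
and $\Gamma/\langle J\rangle\cong\ZZ_4\times\ZZ_4$. As in Example~\ref{ex:heisenberg}, every element of
$\Gamma\setminus\langle J\rangle$ has trace $0$ on $U$.

Let $g=\alpha^r\beta^sJ^k$, where $r$ and $s$ are not both even. Then $g$, $g^2$ and $g^3$ have trace $0$ on $U$. So the
characteristic polynomial of $g|_U$ is $t^4-c$ with $c=-\det(g|_U)$. The element $g$ multiplies $x_5$ by a sign, and
$\det g=1$. Hence $c=\pm1$, and this sign is $-c$. If $c=1$, then $g$ fixes one line in $U$ and does not fix the
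$x_5$-axis. If $c=-1$, then it fixes only the $x_5$-axis. By Proposition~\ref{prop:cover}, all these elements $g$ are
free. Up to powers of $J$, each of the remaining elements is the identity or the square of one of them, so it is not
free by Proposition~\ref{prop:p}. Therefore $\Pi\cong\ZZ_2\times\ZZ_2$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:split}, the fundamental group $\ZZ_2\times\ZZ_2$ cannot be obtained in dimension three from any
group of the form $G\rtimes S$. So no resolution of either of the two quotients constructed above is homotopy equivalent
to a resolution of the threefold of a BHHT pair. Theorem~\ref{thm:three} also shows that a Calabi--Yau threefold with
a non-abelian fundamental group, such as the one in \cite{Be}, is never a resolution of $X/\Gamma$ with a non-degenerate
$f$, whatever the group $\Gamma$ is.
\end{remark}

\end{document}
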